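\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\title{On flat tops and Jakobson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\beginpf{\noindent\emph{Proof: }}
\newcommand\eprf{\hfill$\Box$\medskip}
\newcommand\scrH{{\cal H}}
\newcommand\scrF{{\cal F}}
\newcommand\scrM{{\cal M}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We determine how flat a critical point can be before Jakobson's theorem fails. Consider a family of unimodal maps with a regularly varying flat top, unfolding a Misiurewicz map transversally. If the logarithm of the derivative is integrable, most nearby maps are Collet--Eckmann and have an absolutely continuous invariant probability measure. If it is not, most nearby maps are hyperbolic. For critical behaviour $\exp(-|x|^{-\alpha})$ the transition is at $\alpha=1$; the first alternative was known for $\alpha<1/8$. For $\alpha\geq1$ we also show that, in the whole of the standard family, the Collet--Eckmann parameters have measure zero.
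\end{abstract}

\section{Introduction}

Jakobson \cite{Jak} showed that a positive measure set of quadratic maps have an absolutely continuous invariant probability measure (\emph{acip}). By later work \cite{BC1,BC2,Tsu,GS}, this is the typical outcome of perturbing a Misiurewicz map with a non-flat critical point. We find the exact range of validity of this picture for flat critical points, and what replaces it outside that range. The principal results are Theorems \ref{thm:jak}, \ref{thm:hyp}, \ref{thm:null} and \ref{thm:gb}.

The families considered, called \emph{flat families}, are defined in Section \ref{sec:def}. They consist of unimodal maps $f_t$, $t\in P$, with negative Schwarzian derivative and critical behaviour $e^{-s(x)}$, where $s$ is regularly varying. One may think of $s(x)=|x|^{-\alpha}$. The condition that $\log|Df_t|$ be Lebesgue-integrable reads
\begin{equation}\label{eqn:int}
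\int_0^1 s(x)\,dx<\infty .
\end{equation}
Density points are always taken relative to the parameter interval $P$.

\subsection{Integrable tops}

Benedicks and Misiurewicz \cite{BM} proved that, when the critical point is non-recurrent, an acip exists exactly when (\ref{eqn:int}) holds; see \cite{Zwe,CT} for more on such maps. Dobbs \cite{Dob} proved that (\ref{eqn:int}) is necessary for an ergodic acip with positive Lyapunov exponent, whatever the recurrence. On the question of abundance, Thunberg \cite{Thu} obtained a positive measure set of Collet--Eckmann parameters for $s(x)=|x|^{-\alpha}$ with $\alpha<1/8$.

The difficulty is that an orbit passing through a point $x$ near the critical point needs about $s(x)$ iterates to recover its derivative. In the non-flat case these recovery times have exponential moments. Thunberg's large deviation argument works with finitely many moments. We show that the first moment is enough.

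\begin{thm}\label{thm:jak}
Suppose a flat family satisfies (\ref{eqn:int}). Then every transversal Misiurewicz parameter is a density point of the set of transversal Collet--Eckmann parameters $t$ for which $f_t$ has an ergodic acip with positive Lyapunov exponent.
\end{thm}

This covers all $\alpha<1$, and also $s(x)\sim|x|^{-1}\log^{-p}(1/|x|)$ for all $p>1$.

\subsection{Non-integrable tops}

When (\ref{eqn:int}) fails, the picture is reversed.

\begin{thm}\label{thm:hyp}
Suppose a flat family does not satisfy (\ref{eqn:int}). Then every transversal Misiurewicz parameter is a density point of the set of hyperbolic parameters.
\end{thm}

\begin{thm}\label{thm:null}
Suppose a flat family does not satisfy (\ref{eqn:int}). Then its transversal Collet--Eckmann parameters form a set of Lebesgue measure zero.
\end{thm}

The closest earlier result to Theorem \ref{thm:hyp} is that of Dobbs \cite{DobExp} for the complex exponential family; see also \cite{AC}. Thus the integrability condition of \cite{BM,Dob} is precisely the condition for Jakobson's theorem to hold.

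\begin{cor}
For a flat family with a transversal Misiurewicz parameter, the following are equivalent:
\begin{enumerate}
\item $\log|Df_t|$ is Lebesgue-integrable;
\item the transversal Collet--Eckmann parameters have positive measure;
\item for a positive measure set of $t$, the map $f_t$ has an ergodic acip with positive Lyapunov exponent.
\end{enumerate}
\end{cor}
\beginpf
The first condition implies the others by Theorem \ref{thm:jak}. The second implies the first by Theorem \ref{thm:null}. Under the third, Theorem 1 of \cite{Dob} says that the support of the acip is a finite union of intervals on which $\log|Df_t|$ is integrable. One of these intervals contains the critical point, since the exponent is positive.
\eprf

Now consider the family
\begin{equation}\label{eqn:gb}
g_b(x)=-1+b\left(1-e^{1-|x|^{-\alpha}}\right),\qquad x\in[-1,1],\quad 0<b\leq2 .
\end{equation}
It is the family discussed in \cite{Dob}, with the constant in the exponent taken to be $+1$ so that $g_b(\pm1)=-1$. Dobbs conjectured that $g_b$ is hyperbolic for almost every $b$ when $\alpha\geq1$. For this family we can remove the transversality hypothesis.

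\begin{thm}\label{thm:gb}
Let $\alpha\geq1$. The set of $b\in(0,2]$ for which $g_b$ is Collet--Eckmann has measure zero. Every Misiurewicz parameter, in particular $b=2$, is a density point of hyperbolic parameters.
\end{thm}
\beginpf
Combine Theorems \ref{thm:hyp} and \ref{thm:null} with Proposition \ref{prop:trans}.
\eprf

\subsubsection{On hypotheses and limitations}

Theorem \ref{thm:gb} proves the conjecture asymptotically at each Misiurewicz parameter, and rules out a counterexample of Collet--Eckmann type. We do not prove the full conjecture. In particular, we do not show that the infinitely renormalisable parameters have measure zero.

Negative Schwarzian derivative is used only through Singer's theorem and one application of the Koebe principle to the unperturbed map. Regular variation is used throughout, and it excludes tops such as $\exp(-e^{1/|x|})$.

Bound periods come from \cite{BC1,BC2}, and the distortion sums below from \cite{Tsu,GS}. Three further ingredients are needed. A bound period may end very near the critical point without the interval having regained its size, so we follow chains of such periods. Large deviations are replaced by a law of large numbers in which the law of each term is controlled by the previous term. Finally, in the non-integrable case the excluded parameters are not few, so we compare those which fail to be hyperbolic with the hyperbolic windows themselves.

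\subsection{Structure of the paper}

Sections \ref{sec:def} and \ref{sec:dist} contain definitions and distortion estimates. In Section \ref{sec:win} we find and count hyperbolic windows and prove Theorem \ref{thm:null}. Sections \ref{sec:bound} and \ref{sec:excl} study perturbations of a Misiurewicz map, whether or not (\ref{eqn:int}) holds. Theorems \ref{thm:jak} and \ref{thm:hyp} are deduced in Sections \ref{sec:acip} and \ref{sec:hyp}. Transversality for $g_b$ is proved in Section \ref{sec:trans}.

\section{Definition of flat families}\label{sec:def}

Let $I=[-1,1]$ and let $P$ be a compact interval.

\begin{dfn}
A \emph{profile} is an even $C^2$ function $s:I\setminus\{0\}\to(0,\infty)$ such that $s'<0$ on $(0,1]$ and $xs''(x)/s'(x)\to-1-\alpha$ as $x\to0$, for some $\alpha>0$.
\end{dfn}

\begin{dfn}
A \emph{flat family} is a $C^2$ map $(t,x)\mapsto f_t(x)$ from $P\times I$ to $I$ such that
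\begin{itemize}
\item $f_t(\pm1)=-1$ and $Df_t(-1)>1$;
\item off $0$, each $f_t$ is $C^3$, with non-zero derivative and negative Schwarzian derivative;
\item for $x$ near $0$, $f_t(x)=\Phi(t,e^{-s(x)})$, where $s$ is a profile, $\Phi$ is $C^2$ and $\partial_2\Phi\neq0$.
\end{itemize}
\end{dfn}

Write $c_n=c_n(t)=f_t^n(0)$ and
$$
T_n(t)=\sum_{k=0}^{n-1}\frac{(\partial_tf_t)(c_k)}{Df_t^{k}(c_1)},\qquad\mbox{so that}\qquad c_n'(t)=Df_t^{n-1}(c_1)\,T_n(t).
$$
A parameter $t$ is \emph{summable} if $\sum_k|Df_t^k(c_1)|^{-1}<\infty$, and \emph{transversal} if moreover $T(t):=\lim T_n(t)\neq0$. It is \emph{Collet--Eckmann} if $|Df_t^k(c_1)|$ grows exponentially. It is \emph{Misiurewicz} if $\inf_{n\geq1}|c_n|>0$ and all periodic orbits are hyperbolic repelling. It is \emph{hyperbolic} if $0$ is attracted to a hyperbolic attracting periodic orbit. The hyperbolic parameters form an open set $\scrH$.

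We use the Koebe principle and the following standard facts, none of which requires non-flatness; see \cite{dMvS}.
\begin{itemize}
\item (Singer) A non-repelling periodic orbit of $f_t$ has $0$ in its immediate basin.
\item (Ma\~n\'e) A compact forward-invariant set containing neither $0$ nor a non-repelling periodic point is uniformly expanding.
\item If all periodic orbits are repelling, an interval containing no preimage of $0$ has pairwise disjoint iterates.
\end{itemize}
So Misiurewicz parameters are Collet--Eckmann, and for $t\in\scrH$ the complement of the basin is uniformly expanding, as required in \cite{Dob}.

For examples, take $x\mapsto-1+b(1-e^{s(1)-s(x)})$ with $b\leq2$ close to $2$. This is a flat family if $s=A|x|^{-\alpha}$ with $A\alpha\geq1$, or if $s=A|x|^{-1}\log^{-p}(e^{p+1}/|x|)$ with $p\geq0$ and $A$ large. The parameter $b=2$ is Misiurewicz, and $T(2)=1$. The same holds for (\ref{eqn:gb}) if $\alpha>1/\sqrt2$. If $\alpha\geq1$, then (\ref{eqn:gb}) is a flat family over every compact subinterval of $(1,2]$.

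\section{Distortion estimates}\label{sec:dist}

The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ denotes equality up to such constants. We often write $f$ for $f_t$.

Put $\omega=|s'|$. As $x\to0$ one has $|x|\omega(x)/s(x)\to\alpha$ and $\omega(x)=|x|^{-1-\alpha+o(1)}$. Near $0$ the function $\omega$ decreases with $|x|$, and $1/\omega$ is Lipschitz on $I$. Uniformly in $t$ and $x$,
$$
|Df(x)|\asymp\omega(x)e^{-s(x)},\qquad |f(x)-c_1|\asymp e^{-s(x)},
$$
$$
\bigl|\partial_x\log|Df|\bigr|\leq C\omega,\qquad \bigl|\partial_t\log|Df|\bigr|\leq C.
$$
Let $a(L)>0$ solve $s(a(L))=L$, with $a(L)=1$ for $L<s(1)$. Then $a$ is non-increasing, $a(\lambda L)/a(L)\to\lambda^{-1/\alpha}$ as $L\to\infty$, and (\ref{eqn:int}) is equivalent to $\sum_ja(j)<\infty$.

For an orbit $x_1,x_2,\ldots$ of $f$, set
$$
D_n=|Df^{n-1}(x_1)|,\quad L_n=\log D_n,\quad \sigma_n=D_n\,\omega(x_n),\quad \Sigma_n=\sum_{k=1}^n\sigma_k,\quad r_n=\frac{D_n}{\Sigma_{n-1}} .
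$$
Unless another orbit is specified, these symbols refer to the critical orbit $x_n=c_n$. Since $D_n\leq C\sigma_{n-1}$, we have $r_n\leq C$ for $n\geq2$. By the next lemma, $r_n$ measures the size of the neighbourhood of $x_n$ which is reached with bounded distortion.

\begin{lem}\label{lem:dist}
Let $W>1$. There is $\theta>0$ such that the following holds for all $n\geq2$. Consider either
\begin{enumerate}
\item two orbits $(x_k)$, $(\tilde x_k)$ of the same map, with $|\tilde x_1-x_1|\Sigma_{n-1}\leq\theta$; or
\item the critical orbits $x_k=c_k(t)$ and $\tilde x_k=c_k(\tilde t)$, where $|\tilde t-t|\Sigma_{n-1}\leq\theta$, $\sum_{k\leq n}D_k^{-1}\leq W$ and $|T_n(t)|\geq1/W$.
\end{enumerate}
Then $\tilde D_k/D_k\in[\frac12,2]$ for $k\leq n$. For $k<n$, the ratios $\tilde x_k/x_k$ and $\omega(\tilde x_k)/\omega(x_k)$ lie in $[\frac12,2]$, and $|s(\tilde x_k)-s(x_k)|\leq1$. In the second case $|c_n'(\tilde t)|\asymp D_n$, with constants depending on $W$.
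\end{lem}
\beginpf
Let $d$ be $|\tilde x_1-x_1|$ or $|\tilde t-t|$. Suppose that the bound on $\tilde D_j/D_j$ holds for all $j\leq k$, where $k<n$, for all intermediate initial points or parameters. Then $|\tilde x_j-x_j|\leq CWD_jd$, so
$$
\sum_{j\leq k}\omega(x_j)|\tilde x_j-x_j|\leq CW\theta .
$$
As $1/\omega$ is Lipschitz and vanishes at $0$, the assertions on $\tilde x_j$ follow. In the second case, the change of parameter alters $\log|Df|$ by a further $Cd\leq CW\sigma_jd$ at time $j$. Hence $|\log(\tilde D_{k+1}/D_{k+1})|\leq CW\theta$, and the induction continues. Finally $|T_n(\tilde t)-T_n(t)|\leq CW^2\theta\leq1/(2W)$ if $\theta$ is small.
\eprf

For $x\neq0$, let $q(x)$ be the least $n$ with $|f(x)-c_1|\Sigma_n>\theta$. The lemma applies to the orbits of $c_1$ and $f(x)$ up to time $q(x)$. Thus, for $1\leq k\leq q(x)$,
\begin{equation}\label{eqn:shadow}
|Df^k(x)|\asymp\omega(x)e^{-s(x)}D_k\asymp\omega(x)\,|f^k(x)-c_k|,
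\end{equation}
\begin{equation}\label{eqn:shadowsum}
\sum_{0\leq j<k}|Df^j(x)|\,\omega(f^j(x))\leq C\omega(x).
\end{equation}

\section{Hyperbolic windows}\label{sec:win}

A return of the critical orbit to within a distance which is only polynomially small in $L_n$ already creates an attractor.

\begin{lem}\label{lem:window}
Let $\eta>0$ and let $L$ be sufficiently large. If $\log\Sigma_{n-1}\leq L$ and $s(c_n)\geq(1+\eta)L$, then $t\in\scrH$.
\end{lem}
\beginpf
Let $u=a((1+\eta/2)L)$. For $0<|x|\leq u$ we have $q(x)\geq n$, so $|Df^n(x)|\leq C\omega(x)e^{-s(x)}e^L$ by (\ref{eqn:shadow}). This bound tends to $0$ uniformly as $L\to\infty$, while $|c_n|/u$ stays below a constant less than $1$. So $f^n$ contracts $[-u,u]$ into its interior.
\eprf

For an interval $Q$, write $a_Q=a(\log(1/|Q|))$.

\begin{lem}\label{lem:porous}
Fix $t\in P$, $C_0>1$ and a finite set $Z$ of iterated $f_t$-preimages of $0$. There is $c>0$ with the following property. Let $Q$ be an interval in a sufficiently small neighbourhood of $t$. Suppose that, for some $k$, both $\Sigma_{k-1}$ and $|c_k'|$ are at most $C_0/|Q|$ on $Q$, and that $c_k(Q)$ contains the $C_0^{-1}$-neighbourhood of a point $z\in Z$. Then $Q\cap\scrH$ contains an interval of length $c\,a_Q|Q|$.
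\end{lem}
\beginpf
Let $l$ be minimal with $f_t^l(z)=0$, and let $n=k+l$. The point $z$ has a continuation for parameters near $t$, so $c_n$ has a zero $t^*$ with $c_k(t^*)$ near $z$. On a neighbourhood of $t^*$ in $Q$ of radius $c|Q|$, the points $c_k,\ldots,c_{n-1}$ are bounded away from $0$, so $\Sigma_{n-1}$ and $|c_n'|$ are at most $C/|Q|$ there. Apply Lemma \ref{lem:window} with $\eta=1$, and use regular variation of $a$.
\eprf

Call an interval $Q\subset P$ \emph{$c$-porous} if $Q\not\subset\scrH$ and the concentric interval $3Q$ contains an interval of $\scrH$ of length $c\,a_Q|Q|$. The next lemma is a variant of the Marcinkiewicz integral.

\begin{lem}\label{lem:count}
For any interval $\Omega\subset P$, the sum of $a_Q|Q|$ over the $c$-porous dyadic subintervals $Q$ of $\Omega$ is at most $48|\Omega|/c$.
\end{lem}
\beginpf
To each such $Q$ corresponds a component $H$ of $\scrH\cap3\Omega$ which has an endpoint in $3Q$ and satisfies $a_Q|Q|\leq|H|/c$. A given $H$ corresponds to at most eight intervals of each generation, and $a_Q|Q|$ at least halves from one generation to the next. So $H$ contributes at most $16|H|/c$.
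\eprf

\begin{prop}\label{prop:null}
Suppose (\ref{eqn:int}) fails. Consider the transversal parameters for which, for some $c>0$, the set $\{\lfloor L_k\rfloor: r_k\geq c\}$ has positive lower density in $\mathbb N$. They form a set of measure zero.
\end{prop}
\beginpf
Let $t$ be such a parameter, interior to $P$. Arbitrarily small one-sided neighbourhoods of $c_1$ reach a definite size at arbitrarily late times. So $0$ is not in the basin of a periodic orbit, and all periodic orbits are repelling. An interval containing two terms of the critical orbit does not have disjoint iterates, so it contains a preimage of $0$. By compactness, given $c'>0$ there is a finite set $Z$ of preimages of $0$ such that $c_k$ lies within $c'$ of $Z$ for all large $k$.

For large $k$ with $r_k\geq c$, let $Q\ni t$ be the dyadic subinterval of $P$ with $\theta/4<|Q|\Sigma_{k-1}\leq\theta/2$. By Lemma \ref{lem:dist}, $c_k(3Q)$ contains a ball of definite size about $c_k(t)$. By Lemma \ref{lem:porous}, $Q$ is $c''$-porous for some $c''=c''(t)>0$.

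Now $\log(1/|Q|)=L_k+O(1)$. As $a$ is non-increasing and $\sum a(j)=\infty$, the sum of $a(j)$ over any set of positive lower density diverges. So $\sum a_Q=\infty$, summed over the $c''$-porous dyadic intervals containing $t$. By Lemma \ref{lem:count}, for each $c''$ this sum is finite for almost every $t$.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:null}: }
Suppose $L_n\geq3\chi n$ for large $n$, where $\chi>0$. Since $L_{k+1}-L_k\leq C-s(c_k)/2$, we have $\sum_{k\leq n}s(c_k)\leq Cn$. By Pliss' lemma (see \cite{ABV}), the times $k$ with
$$
D_k\geq e^{2\chi(k-j)}D_j\quad\mbox{for all }j<k
$$
have positive lower density. The number of $k\leq n$ such that $\omega(c_j)>Ae^{\chi(k-j)}$ for some $j<k$ is at most $\chi^{-1}\sum_{j\leq n}\log^+(\omega(c_j)/A)$. As $\log\omega=o(s)$, this is an arbitrarily small proportion of $n$ if $A$ is large. At the remaining Pliss times, $\Sigma_{k-1}\leq CAD_k$. The values $L_k$ at Pliss times are $2\chi$-separated and at most $Ck$, so Proposition \ref{prop:null} applies.
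\eprf

\section{Bound periods}\label{sec:bound}

From here to the end of Section \ref{sec:hyp}, $t=0$ is a transversal Misiurewicz parameter, $|t|\leq\varepsilon$ and $L_0=\log(1/\varepsilon)$. Put
$$
\tau=\frac{\min(\alpha,1)}{100},\qquad\beta=\frac{\tau}{4(2+\alpha)},\qquad\mbox{so that}\quad\omega(x)^\beta\leq C|x|^{-\tau/4}.
$$
Fix an even integrable function $\psi\geq|x|^{-2/3}$ on $I$, non-increasing in $|x|$. If (\ref{eqn:int}) holds, choose it so that $\psi/s\to\infty$ at $0$. Note that $\psi(x)\leq C/|x|$.

Constants $\delta,K,\kappa,M$, then an arbitrary $\eta\in(0,\frac14]$, and lastly $\varepsilon$ will be chosen in this order. Unless stated otherwise, $C$ and $c$ do not depend on $M$, $\eta$ or $\varepsilon$. We always suppose $\varepsilon$ to be sufficiently small.

\subsection{The unperturbed map}

Let $8\delta_0=\inf_{k\geq1}|c_k(0)|$. Take $\theta$ from Lemma \ref{lem:dist} for
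$$
W=1+2\sum_kD_k(0)^{-1}+2/|T(0)|,
$$
and let $N$ be maximal with $\varepsilon\Sigma_N(0)\leq\theta/4$. By Ma\~n\'e's theorem and Lemma \ref{lem:dist}, for $|t|\leq\varepsilon$ and $k\leq N$,
\begin{equation}\label{eqn:start}
|c_k|\geq4\delta_0,\qquad\Sigma_k\asymp D_k\geq ce^{ck},\qquad D_N\asymp1/\varepsilon .
\end{equation}

All inverse branches of iterates of $f_0$ at points near $0$ extend over $(-8\delta_0,8\delta_0)$. By the Koebe principle, there is $\gamma\in(0,1)$ such that $|Df_0^n(x)|\geq2\gamma$ whenever $|f_0^n(x)|\leq2\delta_0$. It follows that \emph{the preimages of $0$ under $f_0$ are dense}. Indeed, an interval without them would have disjoint iterates, which by Ma\~n\'e's theorem accumulate on $0$; but the iterates meeting $(-\delta_0,\delta_0)$ have length bounded below.

Let $\Delta=(-\delta,\delta)$, where $\delta<\delta_0^2$. By Ma\~n\'e's theorem and continuity, if the points $x,\ldots,f^{n-1}(x)$ lie outside $\Delta$ then
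\begin{equation}\label{eqn:mane}
|Df^n(x)|\geq ce^{cn},\qquad\mbox{and}\quad|Df^n(x)|\geq\gamma\ \mbox{ if }f^n(x)\in\Delta .
\end{equation}
Here $c$ depends on $\delta$ but $\gamma$ does not.

\subsection{Admissible returns}

We shall define a \emph{bound period} $p(x)\geq1$ for points $x\in\Delta$. It divides an orbit $(x_n)$ as follows. Time $1$ is \emph{free}. If $n$ is free and $x_n\notin\Delta$, then $n+1$ is free. If $n$ is free and $x_n\in\Delta$, then $n$ is a \emph{return}, the next free time is $n+p(x_n)$, and the times in between are \emph{bound} to $n$.

\begin{dfn}
A point $x\in\Delta$ is \emph{deep} if $s(x)>L_0/2$. It is \emph{singular} for $t$ if there is a time $k$ of the critical orbit, called a \emph{witness}, with
$$
|c_k|\leq|x|^{1/2}\quad\mbox{and}\quad s(x)-|x|^{-\tau}\leq\log\sigma_k\leq\log\Sigma_k\leq s(x)+|x|^{-\tau}.
$$
Otherwise it is \emph{regular}. Put $\rho(x)=|x|$ if $x$ is singular and $\rho(x)=\frac12|x|^{1/2}$ if $x$ is regular.
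\end{dfn}

Thus $x$ is singular if its orbit may separate from the critical orbit at a moment when the latter is very near $0$. Singular points are deep, by (\ref{eqn:start}). Always $\rho(x)\geq|x|$.

\begin{dfn}
A return $n$ of the critical orbit is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\sum\psi(c_\nu)\leq ML_n$, the sum being over the returns $\nu\leq n$;
\item[(A2)] $s(c_n)\leq(1-\eta)L_n$;
\item[(A3)] $c_n$ is regular or $|c_n|>a(L_n)^{0.9}$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop:bound}
Let $n\geq N$ be a free time of the critical orbit, all earlier returns being admissible. For $x\in\Delta$ with $s(x)\leq(1-\eta)L_n$ one can define $p=p(x)$, independently of $n$, so that
\begin{enumerate}
\item $e/\gamma\leq|Df^p(x)|\leq C\omega(x)$;
\item $\sum_{j<p}|Df^j(x)|\,\omega(f^j(x))\leq C\omega(x)$, and $|f^j(x)|\geq|x|$ for $j<p$;
\item $\sum_{j<p}|Df^j(x)|^{-1}\leq Ce^{s(x)}$;
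\item with $x'=f^p(x)$, one of the following holds:
\begin{itemize}
\item[(a)] $x$ is deep, $x'\in\Delta$, $|x'|\geq\max(\rho(x),(1+c\eta)|x|)$ and
$$|Df^p(x)|\,\omega(x')^{1-\beta}\geq\omega(x)^{1-\beta};$$
\item[(b)] $|Df^p(x)|\geq c\,\omega(x)^{1-\beta}\rho(x)$.
\end{itemize}
\end{enumerate}
\end{prop}

The proof is by induction on $n$, so we first record what follows for an orbit whose bound periods satisfy 1--3. Let $F(n)$ be the number of free times up to $n$. By 1 and (\ref{eqn:mane}), for free times $k<l$,
\begin{equation}\label{eqn:growth}
D_l\geq ce^{c(F(l)-F(k))}D_k,\qquad\mbox{and}\quad D_l\geq eD_k\ \mbox{ if both are returns.}
\end{equation}
Hence $L_\nu\geq L_0+j-C$ at the $j$-th return $\nu$ of the critical orbit. By 2,
\begin{equation}\label{eqn:freesum}
\Sigma_l\leq C\sum_{k\leq l,\ k\ {\rm free}}\sigma_k,\qquad\mbox{and}\quad\sigma_l\leq C\Sigma_{l-1}\ \mbox{ if $l$ is bound.}
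\end{equation}
By 3 and (A2), the times bound to an admissible return $\nu$ contribute at most $CD_\nu^{-\eta}$ to $\sum D_k^{-1}$. So $\sum_{N<k\leq n}D_k^{-1}$ tends to $0$ with $\varepsilon$, uniformly. The terms with $k\leq N$ are dominated by twice those at $t=0$. Therefore
\begin{equation}\label{eqn:trans}
\sum_{k\leq n}D_k^{-1}\leq W\quad\mbox{and}\quad|T_n(t)|\geq1/W,
\end{equation}
and Lemma \ref{lem:dist} applies in parameter space at time $n$.

\medskip

\beginpf
Let $S=s(x)$ and $q=q(x)$. Since $\Sigma_{n-1}\geq cD_n$, we have $q<n$. Let $k=k(x)$ be the first free time in $[1,q]$ at which $\sigma_k$ is largest among such free times, and put $z(x)=e^{-S}\sigma_k$. By (\ref{eqn:shadow}),
\begin{equation}\label{eqn:z}
|Df^k(x)|\,\omega(c_k)\asymp z(x)\,\omega(x).
\end{equation}

If $x$ is not deep then $q\leq N$, and (\ref{eqn:start}) gives $z(x)\asymp1$ and $|Df^k(x)|\asymp\omega(x)$, with constants independent of $\delta$. Fix $\delta$ so small that this derivative exceeds $e/\gamma$. Then $p=k$ satisfies 1--3 and 4(b).

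Suppose $x$ is deep. For $j\leq q$ we have $L_j\leq S+C$. So (A2), together with 2 for bound times, gives
\begin{equation}\label{eqn:shallower}
s(c_j)\leq(1-\eta/2)S\qquad\mbox{for all }j\leq q .
\end{equation}
In particular $|c_j|\geq(1+c\eta)|x|$ and $\omega(c_j)\leq\omega(x)$. Sort the free times $j\leq q$ according to $\lfloor\log\omega(c_j)\rfloor$. There are at most $C\log(1/|x|)$ classes. In each class the sum of the $\sigma_j$ is at most $C$ times the last one, by (\ref{eqn:growth}). Since $\Sigma_q\geq ce^S$, (\ref{eqn:freesum}) yields the first of the bounds
\begin{equation}\label{eqn:zbound}
z(x)\geq\frac{c}{\log(1/|x|)},\qquad\Sigma_{k(x)}\leq C\omega(x)e^{s(x)};
\end{equation}
the second is clear from the definition of $q$. Both also hold for points which are not deep. They show that $k$ is a witness unless $|c_k|>|x|^{1/2}$. There are now two cases.

\emph{Case 1: $|c_k|>|x|^{0.95}$ or $z(x)\geq K$.} Put $p=k$ and $c_*=c_k$. All regular $x$ fall in this case, with $|c_*|>|x|^{1/2}$.

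\emph{Case 2: otherwise.} Then $k$ is a return, and $|c_k|<a(S+C)^{0.9}\leq a(L_k)^{0.9}$. By (A3), $c_k$ is regular. Let $y=f^k(x)$. By (\ref{eqn:shadow}), $|y-c_k|\leq CK/\omega(c_k)$. So $|s(y)-s(c_k)|\leq CK$, $\omega(y)\asymp\omega(c_k)$ and $|y|\geq|x|$. Apply (\ref{eqn:zbound}) to $y$. As $k(y)$ is not a witness for $c_k$, we get $|c_{k(y)}|>|c_k|^{1/2}\geq|x|^{1/2}$. Put $p=k+k(y)$ and $c_*=c_{k(y)}$.

In both cases, (\ref{eqn:z}) and (\ref{eqn:zbound}) give
\begin{equation}\label{eqn:potential}
|Df^p(x)|\,\omega(c_*)^{1-\beta}\geq cK\omega(x)^{1-\beta},
\end{equation}
with $c$ independent of $K$. Indeed, either we are in Case 1 with $z(x)\geq K$, or $(\omega(x)/\omega(c_*))^\beta$ exceeds a positive power of $1/|x|$, which absorbs the logarithms. Fix $K$ large. The lower bound in 1 follows. The upper bound in 1, and 2 and 3, follow from (\ref{eqn:shadow}), (\ref{eqn:shadowsum}), (\ref{eqn:trans}) and (\ref{eqn:shallower}). In Case 2 one applies these to both $x$ and $y$, noting that $1\leq|Df^k(x)|\omega(y)\leq CK\omega(x)$.

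It remains to prove 4. We have $|c_*|\geq\rho(x)$. Suppose $|x'-c_*|\leq c'\eta|c_*|$, with $c'$ small. Then (\ref{eqn:potential}) gives (a) if $x'\in\Delta$, and (b) if not. In the contrary case, (\ref{eqn:shadow}), (\ref{eqn:z}) and (\ref{eqn:zbound}) give
$$
|Df^p(x)|\geq\frac{c\,\omega(x)\,|x'-c_*|}{\log(1/|x|)}\geq\omega(x)^{1-\beta}\rho(x),
$$
because $x$ is deep.
\eprf

\subsection{Chains and essential returns}

In this subsection $(x_n)$ is any orbit of $f_t$, considered up to a time before which its bound periods are all given by Proposition \ref{prop:bound}.

The \emph{chain} of a return $\nu$ consists of $\nu$ and the following returns, up to and including the first one for which (a) fails. If $x_\nu$ is not deep the chain has one member. Otherwise it has at most $C\eta^{-1}\log(1/|x_\nu|)\leq|x_\nu|^{-\tau/4}$ members. Members $\mu\neq\nu$ satisfy $|x_\mu|\geq\rho(x_\nu)$.

Along the chain, $D_\mu\omega(x_\mu)^{1-\beta}$ does not decrease. So if $\nu'$ is the first return after the chain, (b) gives $D_{\nu'}\geq c\,\sigma_\mu|x_\nu|^{\tau/4}\rho(x_\nu)$ for every member $\mu$. Adding the bound times and the free times before $\nu'$, we obtain
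\begin{equation}\label{eqn:chain}
\sum_{\nu\leq k<\nu'}\sigma_k\leq CR(x_\nu)D_{\nu'},\qquad\mbox{where}\quad R(x):=\frac{|x|^{-\tau/2}}{\rho(x)}\leq\rho(x)^{-1-\tau}.
\end{equation}

Call a return $n$ \emph{essential} if $|x_n|^{1+\tau}\leq\kappa r_n$. The constant $\kappa$ is fixed in the next section, independently of the following lemma.

\begin{lem}\label{lem:key}
Let $n<n'$ be returns with $\sigma_n\geq\Sigma_{n-1}$. Suppose there are $J$ returns strictly between them, none essential. Write $R=R(x_n)$ and $\rho=\rho(x_n)$. Then the sum of $\psi(x_\nu)$ over these $J$ returns is at most $C(R+J)$, and
\begin{equation}\label{eqn:three}
r_{n'}\geq c/R\quad\mbox{or}\quad|x_{n'}|^{1+\tau}\geq c/R\quad\mbox{or}\quad|x_{n'}|\geq\rho .
\end{equation}
In particular, $1/r_{n'}\leq C\rho^{-1-\tau}$ if $n'$ is essential, and $\psi(x_{n'})\leq C\rho^{-1-\tau}$ if it is not. The same holds with $n=0$ and $R=\rho=1$ if no return before $n'$ is essential.
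\end{lem}
\beginpf
Let $m_0=n$, let $m_{j+1}$ be the first return after the chain of $m_j$, and let $u_j=1/r_{m_j}$. By (\ref{eqn:chain}) and the hypothesis on $n$, $u_1\leq CR$. (If $n=0$, let $m_1$ be the first return; then $u_1\leq C$ by (\ref{eqn:mane}).) For $j\geq1$, (\ref{eqn:growth}) and (\ref{eqn:chain}) give $u_{j+1}\leq u_j/e+CR(x_{m_j})$. If $m_j<n'$ then $m_j$ is not essential, so
$$
R(x_{m_j})\leq|x_{m_j}|^{-1-\tau/2}\leq(u_j/\kappa)^{\frac{1+\tau/2}{1+\tau}} .
$$
The exponent is less than $1$, so $u_{j+1}\leq u_j/2+C$. Hence $u_j\leq C(1+2^{-j}R)$ whenever $n<m_j\leq n'$.

For $n<m_j<n'$, the sum of $\psi$ over the chain of $m_j$ is at most $C|x_{m_j}|^{-1-\tau/4}\leq Cu_j$. Over the chain of $n$, omitting $n$, it is at most $C|x_n|^{-\tau/4}/\rho\leq CR$. This proves the first assertion.

The three alternatives in (\ref{eqn:three}) hold, respectively, when $n'$ is some $m_j$, when it is a later member of the chain of some $m_j$ with $j\geq1$, and when it belongs to the chain of $n$.
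\eprf

\section{Parameter exclusion}\label{sec:excl}

The following lemma replaces the usual large deviation estimate. Its proof uses Kolmogorov's truncation.

\begin{lem}\label{lem:lln}
Let $m\geq0$ be non-increasing and integrable on $(0,\infty)$, and choose $B\geq1$ with $\int_B^\infty m\leq\frac14$. Let $Y_0=1,Y_1,Y_2,\ldots$ be non-negative random variables, adapted to a filtration $(\scrF_i)$, such that
\begin{equation}\label{eqn:tail}
\Prob(Y_i>u\mid\scrF_{i-1})\leq Y_{i-1}\,m(u)\qquad\mbox{for all }u>0 .
\end{equation}
Then $\Ex(Y_i\mid\scrF_{i-1})\leq Y_{i-1}/4+B$ and $\Ex Y_i\leq2B$. Moreover,
$$
\sum_{i=1}^jY_i\leq5B(L+j)\quad\mbox{for all }j
$$
with probability tending to $1$ as $L\to\infty$, at a rate depending only on $m$ and $B$.
\end{lem}
\beginpf
Integrating (\ref{eqn:tail}) over $u>B$ gives the first inequality, and the second follows by induction. Thus $\Prob(Y_i>u)\leq2Bm(u)$. Let $Y_i'=\min(Y_i,L+i)$. Then
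$$
\sum_i\Prob(Y_i\neq Y_i')\leq2B\int_L^\infty m,\qquad
\sum_i\frac{\Ex(Y_i'^2)}{(L+i)^2}\leq8B\int_0^\infty m(u)\min(1,u/L)\,du,
$$
and both bounds tend to $0$. Put $d_i=Y_i'-\Ex(Y_i'\mid\scrF_{i-1})$. By Doob's inequality, with probability tending to $1$, we have $Y_i=Y_i'$ for all $i$ and all partial sums of $\sum d_i/(L+i)$ lie in $[-1,1]$. Summation by parts then gives $\sum_{i\leq j}d_i\leq2(L+j)$. Hence
$$
\sum_{i=1}^jY_i\leq\frac14\sum_{i=0}^{j-1}Y_i+Bj+2(L+j),
$$
which implies the claim.
\eprf

We treat two families of orbits at once, each indexed by an interval $\Omega$ carrying normalised Lebesgue measure $\Prob$.
\begin{itemize}
\item In the \emph{parameter case}, $\Omega=P\cap[-\varepsilon,\varepsilon]$ and $x_n(u)=c_n(u)$.
\item In the \emph{phase case}, $t$ is a fixed parameter all of whose returns are admissible, $\Omega=[c_1-\varepsilon,c_1]$ and $x_n(u)=f_t^{n-1}(u)$. Bound periods are defined on all of $\Delta\setminus\{0\}$. A return of $(x_n)$ is called admissible if it satisfies (A1), with $x_\nu$ in place of $c_\nu$.
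\end{itemize}
In both cases there is no return up to time $N$, and $L_\nu\geq L_0+j-C$ at the $j$-th return.

\subsection{Marked intervals}

Consider the dyadic subintervals $Q$ of $\Omega$ which contain a point $u_Q$ with the following properties: $n$ is an essential return for $u_Q$, its earlier returns are admissible, and $|Q|\Sigma_{n-1}(u_Q)\leq\kappa$. Let $\scrM_n$ be the set of maximal such intervals.

If $\kappa$ is small, then $Q\neq\Omega$, so $|Q|\Sigma_{n-1}(u_Q)>\kappa/2$ for $Q\in\scrM_n$, and Lemma \ref{lem:dist} applies on $Q$. Thus $x_n$ maps $Q$ with bounded distortion onto an interval of length $\asymp\kappa r_Q$, where $r_Q:=r_n(u_Q)$. It follows that, everywhere on $Q$,
$$
|x_n|^{1+\tau}\leq C\kappa r_n\leq C\kappa,\qquad\sigma_n/\Sigma_{n-1}=r_n\omega(x_n)\geq c/\kappa,
$$
with constants independent of $\kappa$. We fix $\kappa$ so small that this has the following consequences.
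\begin{itemize}
\item If $Q$ meets $Q'\in\scrM_{n'}$ and $n'>n$, then $Q'\subsetneq Q$.
\item If the returns of $u\in Q$ before time $n$ are admissible, then $n$ is a return for $u$, and $\sigma_n\geq\Sigma_{n-1}$. Indeed $x_n\in\Delta$, and $n$ is not bound, by (\ref{eqn:freesum}).
\end{itemize}
So the marked intervals containing $u$ form a finite or infinite sequence $Q_1\supsetneq Q_2\supsetneq\cdots$, with times $n_1<n_2<\cdots$. Every essential return of $u$, up to and including its first inadmissible return, is one of the $n_i$.

We need a version of the singular set which depends only on $Q\in\scrM_n$. Let $Z_Q$ be the set of $x$ with $s(x)\geq L_0/3$ for which some return $\nu$ of the critical orbit satisfies
$$
|c_\nu|\leq4|x|^{1/2}\quad\mbox{and}\quad|\log\sigma_\nu-s(x)|\leq2|x|^{-\tau}.
$$
In the parameter case we use the returns $\nu<n$ of $u_Q$, and in the phase case all returns of $t$.

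\begin{lem}\label{lem:Z}
For all $h>0$, $|Z_Q\cap[-h,h]|\leq h^{5/4}$. Suppose $u\in Q$ and that $x=x_n(u)$ is singular; in the parameter case suppose also that it satisfies (A2). Then every $y$ with $|s(y)-s(x)|\leq2$ lies in $Z_Q$.
\end{lem}
\beginpf
A return $\nu$ contributing to $Z_Q\cap\{h/2\leq|x|\leq h\}$ has $L_\nu\leq Cs(h)$ and $\psi(c_\nu)\geq ch^{-1/3}$. By (A1) there are at most $CMs(h)h^{1/3}$ of them. Each contributes length at most $Ch^{-\tau}/\omega(h)$, for a total of $CMh^{4/3-\tau}$. Sum over dyadic scales. Since $Z_Q$ only contains points with $s\geq L_0/3$, the first assertion follows for small $\varepsilon$.

Let $k$ be a witness for $x$. In the parameter case (A2) implies $k<n$, so passing from $u$ to $u_Q$ changes $c_k$ by a factor at most $2$, and $\sigma_k,\Sigma_k$ by bounded factors. If $k$ is free, it is a return; take $\nu=k$. Otherwise let $\nu$ be the return to which $k$ is bound. Then $|c_\nu|\leq|c_k|$ and $c\sigma_k\leq\sigma_\nu\leq\Sigma_k$ by Proposition \ref{prop:bound}. In either case $\nu$ shows that $y\in Z_Q$.
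\eprf

Put $\Psi_Q(x)=\psi(x/2)+|x|^{-1-\tau}{\bf 1}_{Z_Q}(x)$. Set $Y_0=1$ and
$$
Y_i(u)=\inf\{\Psi_{Q_i}(x_{n_i}(u')):u'\in Q_{i+1}(u)\}.
$$
Here $Q_{i+1}(u)$ is read as $\{u\}$ if it does not exist, and $Y_i(u)=0$ if $Q_i(u)$ does not exist. Let $\scrF_i$ be the $\sigma$-algebra of Borel sets saturated by the partition into the sets $Q_{i+1}(u)$. Then $(Y_i)$ is adapted to $(\scrF_i)$.

On $Q_{i+1}$ the function $s(x_{n_i})$ varies by at most $2$. Also $\rho^{-1-\tau}\leq C\psi$ at regular points. So Lemma \ref{lem:Z} gives
\begin{equation}\label{eqn:Y}
\psi(x_{n_i})\leq Y_i,\qquad\mbox{and}\quad\rho(x_{n_i})^{-1-\tau}\leq CY_i\ \mbox{ if $n_i$ is admissible.}
\end{equation}
Applying Lemma \ref{lem:key} to the orbit of $u_{Q_i}$ between times $n_{i-1}$ and $n_i$, we obtain
\begin{equation}\label{eqn:rY}
1/r_{Q_i}\leq CY_{i-1}.
\end{equation}
Therefore, for any Borel set $E$ depending only on $Q_i$,
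\begin{equation}\label{eqn:cond}
\Prob(x_{n_i}\in E\mid Q_i)\leq CY_{i-1}|E| .
\end{equation}
By Lemma \ref{lem:Z}, $|\{\Psi_Q>h\}|\leq2|\{\psi>h/2\}|+C\min(1,h^{-6/5})$, which is an integrable function of $h$. So (\ref{eqn:tail}) holds, with $m$ and $B$ independent of $M$, $\eta$ and $\varepsilon$.

\begin{prop}\label{prop:exit}
There are a choice of $M$ and a set $\Omega'\subset\Omega$, with $\Prob(\Omega')\to1$ as $\varepsilon\to0$, such that the following holds. In the phase case, all returns of each $u\in\Omega'$ are admissible. In the parameter case, if $u\in\Omega'$ has an inadmissible return, then the first one is some $n_i$ and, with $Q=Q_i$, either
\begin{equation}\label{eqn:exit}
s(c_{n_i})\geq(1-2\eta)\log(1/|Q|)\qquad\mbox{or}\qquad c_{n_i}\in Z_Q\cap[-2a_Q^{0.9},2a_Q^{0.9}].
\end{equation}
\end{prop}
\beginpf
Let $\Omega'$ be the event of Lemma \ref{lem:lln} with $L=L_0$. Let $n$ be a return of $u\in\Omega'$, all earlier returns being admissible. Let $J$ be the number of returns up to $n$, and $j\leq J$ the number of the $n_i$ among them. By Lemma \ref{lem:key} and (\ref{eqn:Y}), the sum of $\psi$ over these returns is at most
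$$
C\sum_{i=0}^jY_i+CJ\leq C(L_0+J)\leq CL_n .
$$
Take $M$ to be the last constant. Then (A1) holds at $n$, which settles the phase case.

Suppose (A2) or (A3) fails at $n$. Then $|c_n|\leq h:=a(L_n)^{0.9}$. Any earlier return $\nu$ has $L_\nu\leq L_n$. So either $c_\nu$ is singular with $|c_\nu|>h$, or it is regular with $|c_\nu|\geq a(L_n)$. In both cases $\rho(c_\nu)>h$ and $R(c_\nu)\leq h^{-1-\tau/2}$.

Apply Lemma \ref{lem:key} from the last $n_i<n$, or from $0$ if there is none. The second and third alternatives of (\ref{eqn:three}) are impossible, so $r_n\geq ch^{1+\tau/2}$. Hence $n$ is essential, and is one of the $n_i$. Moreover $\log(1/|Q_i|)=L_n+O(\log L_n)$. Failure of (A2) now gives the first alternative in (\ref{eqn:exit}). If (A2) holds and (A3) fails, Lemma \ref{lem:Z} gives the second.
\eprf

\begin{lem}\label{lem:freq}
Suppose all returns of the orbit of $u\in\Omega$ are admissible. Then, with constants depending on $M$, for all large free times $n$ we have $F(n)\asymp L_n$, and $r_k\geq c$ for at least half of the free times $k\leq n$. Consecutive large free times have comparable values of $L_n$.
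\end{lem}
\beginpf
All sums in this proof are over free times. By (\ref{eqn:growth}), $F(n)\leq CL_n$. With (A1), this gives $\sum_{k\leq n}\psi(x_k)\leq CL_n$. From a free time $k$ to the next, $L$ increases by at most $\log(C\omega(x_k))$, which gives the last assertion. As $\log\omega=o(\psi)$, it also gives $L_n\leq L_n/2+CF(n)$. Finally, by (\ref{eqn:growth}) and (\ref{eqn:freesum}),
$$
r_k^{-\beta}\leq C\sum_{j<k}\omega(x_j)^\beta e^{-c(F(k)-F(j))}.
$$
Since $\omega^\beta\leq C\psi$, we get $\sum_{k\leq n}r_k^{-\beta}\leq CF(n)$. Apply Markov's inequality.
\eprf

\section{Absolutely continuous measures}\label{sec:acip}

\noindent\emph{Proof of Theorem \ref{thm:jak}: }
Assume (\ref{eqn:int}) and take $\eta=1/4$. The set of values of $c_{n_i}$ allowed by (\ref{eqn:exit}) has length at most $Ca_{Q_i}$, by Lemma \ref{lem:Z}. Also $|Q_i|\leq2^{1-i}\varepsilon$. By (\ref{eqn:cond}), the parameters having an inadmissible return have probability at most
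$$
\Prob(\Omega\setminus\Omega')+CB\sum_{i\geq0}a(L_0+i\log2),
$$
which tends to $0$ with $\varepsilon$. Fix one of the other parameters $t$. It is transversal by (\ref{eqn:trans}).

\emph{The Collet--Eckmann condition.} We show by induction that $n\leq C_*L_n$ for free times $n\geq N$. A bound period $p(x)$ is the sum of at most two earlier free times $k$, each with $L_k\leq s(x)+C$. If $k\leq N$ then $k\leq Cs(x)$, by (\ref{eqn:start}). If $k>N$ then $x$ is deep and $k\leq2C_*s(x)$. So, summing over the returns $\nu<n$,
$$
n\leq F(n)+C\sum s(c_\nu)+4C_*\sum_{c_\nu\ {\rm deep}}s(c_\nu).
$$
By (A1), the first two terms are at most $C'L_n$, with $C'$ independent of $C_*$. As $\psi/s\to\infty$, the last sum is at most $L_n/8$ for small $\varepsilon$. So any large $C_*\geq2C'$ will do.

In particular $p(x)\leq Cs(x)$ for all $x$. If $n$ is bound to $\nu$, then $n\leq CL_\nu$, and $D_n\geq cD_\nu^\eta$ by (A2) and part 3 of Proposition \ref{prop:bound}. Thus $t$ is Collet--Eckmann.

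\emph{The invariant measure.} By the phase case of Proposition \ref{prop:exit}, there is a set $G$ of positive measure all of whose orbits have only admissible returns. For them, (A1) and $p\leq Cs$ give $n\leq CL_n$ at large free times, and the next free time is at most $Cn$. Hence they have positive upper Lyapunov exponent. By Lemma \ref{lem:freq}, the times $k$ with $r_k\geq c$ have lower density at least some $c'>0$. We now follow the construction in \cite{ABV}.

Let $G_k=\{u\in G:r_k(u)\geq c\}$. For $u\in G_k$, the map $f^{k-1}$ is injective within distance $\theta c/D_k(u)$ of $u$. So the sum of $D_k(u)^{-1}$ over the $f^{k-1}$-preimages $u\in G_k$ of any point is at most $C$. In other words, the densities $h_k$ of $f^{k-1}_*({\rm Leb}|G_k)$ are uniformly bounded.

Along a subsequence, the Ces\`aro averages of $h_k$ converge weak-$*$ in $L^\infty$ to some $h\neq0$, and those of $f^{k-1}_*{\rm Leb}$ converge to an invariant measure $\mu\geq h\,dx$. The absolutely continuous part $\mu_{ac}$ is invariant, because $f_*\mu_{ac}$ is absolutely continuous, is dominated by $\mu$ and has the same mass. Let $E$ be the grand orbit of $G$. Then $h=0$ off $E$, so $\mu_{ac}(E)>0$.

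A completely invariant subset of $E$ of positive measure has a density point in $G$. Passing to the large scale with bounded distortion shows that its measure is at least a fixed constant. So $E$ splits into finitely many ergodic pieces for Lebesgue measure. Restricting $\mu_{ac}$ to one of them and normalising gives an ergodic acip. Its Lyapunov exponent is positive, by Birkhoff's theorem and the positivity of upper exponents on $E$.
\eprf

\section{Density of hyperbolic parameters}\label{sec:hyp}

Now suppose (\ref{eqn:int}) fails, and consider the parameter case. Set $a_i=a_{Q_i}$ if $Q_i$ exists and is not contained in $\scrH$, and $a_i=0$ otherwise. Then $a_i$ is $\scrF_{i-1}$-measurable and non-increasing in $i$. The sum used in the last section diverges, but the following bound survives.

\begin{lem}\label{lem:budget}
$\sum_{i\geq1}\Ex(a_iY_{i-1})\leq C$, with $C$ independent of $\eta$ and $\varepsilon$.
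\end{lem}
\beginpf
By Lemma \ref{lem:lln},
$$
\Ex(a_{i+1}Y_i)\leq\Ex\bigl(a_i(Y_{i-1}/4+B)\bigr)\leq\tfrac12\Ex(a_iY_{i-1})+B\,\Ex\bigl(a_i{\bf 1}_{\{Y_{i-1}<4B\}}\bigr).
$$
As $a_1Y_0\leq1$, it suffices to bound the sum over $i$ of the last expectation.

If $Y_{i-1}<4B$, then $c_{n_i}(Q_i)$ has definite length, by (\ref{eqn:rY}). The preimages of $0$ under $f_0$ are dense, so Lemma \ref{lem:porous} applies at $t=0$ with a fixed finite set $Z$. If also $a_i\neq0$, then $Q_i$ is $c$-porous. So the sum is at most $|\Omega|^{-1}\sum a_Q|Q|$, taken over the $c$-porous dyadic subintervals of $\Omega$. This is bounded by Lemma \ref{lem:count}.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:hyp}: }
Parameters all of whose returns are admissible are transversal, by (\ref{eqn:trans}). They satisfy the density condition of Proposition \ref{prop:null}, by Lemma \ref{lem:freq} and (\ref{eqn:growth}). So they form a null set.

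Any other $t\in\Omega'\setminus\scrH$ satisfies (\ref{eqn:exit}) for some $i$, and then $a_i=a_{Q_i}$. Write $L=\log(1/|Q_i|)$, so that $\log\Sigma_{n_i-1}=L+O(1)$. By Lemma \ref{lem:window}, $s(c_{n_i})\leq(1+2\eta)L$. Hence $c_{n_i}$ lies in
$$
\{x:|s(x)-L|\leq2\eta L\}\cup\bigl(Z_{Q_i}\cap[-2a_i^{0.9},2a_i^{0.9}]\bigr).
$$
By regular variation and Lemma \ref{lem:Z}, this set has length at most $C\eta a_i+Ca_i^{9/8}\leq C\eta a_i$. By (\ref{eqn:cond}) and Lemma \ref{lem:budget},
$$
\Prob(\Omega\setminus\scrH)\leq\Prob(\Omega\setminus\Omega')+C\eta\sum_i\Ex(a_iY_{i-1})\leq\Prob(\Omega\setminus\Omega')+C\eta .
$$
Let $\varepsilon\to0$ and then $\eta\to0$.
\eprf

\section{Transversality in the family $g_b$}\label{sec:trans}

Transversality at summable parameters of polynomial and rational families is due to Levin \cite{Lev}. Levin, Shen and van Strien \cite{LSvS} treated finite critical orbits in certain flat families, by exploiting a separation between the domain and range of a holomorphic extension; for families like (\ref{eqn:gb}) they take the exponent large. We combine these ideas in infinitesimal form. Estimating at $c_2$ rather than at $c_1$ lets us reach every $\alpha\geq1$.

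\begin{prop}\label{prop:trans}
If $\alpha\geq1$, every summable parameter of (\ref{eqn:gb}) satisfies $b>1.4$ and is transversal.
\end{prop}
\beginpf
Write $g=g_b$, $v=c_1=b-1$ and $y=-c_2$. Both $v$ and $y$ are positive, since otherwise the critical orbit stays in an interval of monotonicity and is not summable. Then $v<v+y\leq(1+v)e^{1-1/v}$, which forces $v>0.4$.

Put $\ell(z)=(z+1)/b$, so that $\partial_bg=\ell\circ g$ and $\ell(v)=1$. By summability,
$$
\Lambda(u)=\sum_{k\geq1}\frac{u(c_k)}{Dg^{k-1}(c_1)}
$$
defines a finite signed measure on $I$, and $T(b)=\Lambda(\ell)$. If $u(v)=0$ then $\Lambda((u\circ g)/Dg)=\Lambda(u)$.

\emph{Domains.} Let $U_+=\{\zeta^{-1/\alpha}:{\rm Re}\,\zeta>4/5\}$, $U_-=-U_+$ and $U=U_+\cup U_-$. Then $U\supset I\setminus\{0\}$. With $\lambda=e^{1/5}$, the map $g$ extends to a holomorphic covering from each of $U_\pm$ onto $V\setminus\{v\}$, where $V$ is the disc of centre $v$ and radius $\lambda b$. Since ${\rm Re}(\zeta^{1/\alpha})\geq({\rm Re}\,\zeta)^{1/\alpha}$, the set $U_-$ lies in the disc with diameter $(-5/4,0)$.

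The circles
$$
|z-\xi v|=\tfrac54(1-\xi)+\lambda b\xi,\qquad0\leq\xi\leq1,
$$
are nested. Let $\chi$ equal $1-\xi$ on the circle with parameter $\xi$, equal $1$ on $\{|z|\leq5/4\}$, and vanish outside $V$. At the point of such a circle with argument $\vartheta$ about its centre, put $d=1+\cos\vartheta$. Direct calculation gives
$$
2|\bar\partial\chi|=\frac1{v(\lambda-1+d)-(5/4-\lambda)},\qquad|\ell|^2\leq(\lambda-1)^2+2\lambda d\leq0.05+2.45d .
$$
Set $A=1$ if $v\geq0.7$ and $A=1.1$ otherwise. The denominator above is at least $v(0.18+d)$ in the first case and $v(0.149+d)$ in the second. Both $4(0.18+d)^2$ and $4.84(0.149+d)^2$ exceed $0.05+2.45d$ for all $d$. Hence
\begin{equation}\label{eqn:sep1}
\|\ell\,\bar\partial\chi\|_\infty<A/v .
\end{equation}

We also need
\begin{equation}\label{eqn:sep2}
\frac Av\,4y\left(1-\frac{4y}5\right)+\ell(c_2)<|Dg(v)| .
\end{equation}
As $|Dg(v)|\geq(v+y)/v^2$ and $\ell(c_2)=(1-y)/(1+v)$, this follows from
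$$
4Ay-3.2Ay^2<\frac1{1+v}+y\left(\frac1v+\frac v{1+v}\right).
$$
The right-hand side is at least $0.5+1.5y$ for $v\leq1$, and at least $0.58+1.8y$ for $v\leq0.7$. In each case the resulting quadratic in $y$ has negative discriminant.

\emph{Pulling back vector fields.} Let $\cal B$ be the set of continuous functions $w$ on $\mathbb C$ which vanish off $U$ and satisfy $\|\bar\partial w\|_\infty\leq1$ and $|w(v)|\leq v/A$. The boundaries of $U_\pm$ are rectifiable, so it is immaterial whether $\bar\partial w$ is taken in $U$ or in $\mathbb C$.

By the Cauchy--Pompeiu formula, a vector field supported in the unit disc with $|\bar\partial w|\leq1$ has $|w(0)|\leq2$. Transporting this by a M\"obius map to the disc with diameter $(-5/4,0)$ gives
\begin{equation}\label{eqn:pompeiu}
|w(c_2)|\leq4y(1-4y/5)\qquad\mbox{for }w\in{\cal B}.
\end{equation}
In the same way $\cal B$ is uniformly bounded, so $\sup_{\cal B}{\rm Re}\,\Lambda$ is finite.

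Let $h$ be a real polynomial with $h(v)=0$, and let $\epsilon$ be a small real number. For $w\in\cal B$ define
$$
u=w+\chi\cdot(\epsilon h-w(v)\ell),\qquad\tilde w=(u\circ g)/Dg\ \mbox{ on }U,\qquad\tilde w=0\ \mbox{ off }U .
$$
The field $u$ vanishes at $v$ and off $V$. By (\ref{eqn:sep1}), $\|\bar\partial u\|_\infty\leq1$ for small $\epsilon$, so $|\bar\partial\tilde w|\leq1$ on $U$. Having bounded $\bar\partial$-derivative, $u$ is log-Lipschitz. This gives $|\tilde w(z)|\leq C|z|$, so $\tilde w$ is continuous at $0$; it is clearly continuous on the rest of $\partial U$. By (\ref{eqn:sep2}) and (\ref{eqn:pompeiu}), $|\tilde w(v)|\leq v/A$ for small $\epsilon$. So $\tilde w\in\cal B$ for all small $\epsilon$, uniformly in $w$. Moreover,
$$
\Lambda(\tilde w)=\Lambda(u)=\Lambda(w)+\epsilon\Lambda(h)-w(v)T(b).
$$

Suppose $T(b)=0$. Taking the supremum of real parts over $w\in\cal B$, with either sign of $\epsilon$, gives $\Lambda(h)=0$. As $h$ is arbitrary, $\Lambda$ is a multiple of the Dirac mass at $v$. But $\Lambda$ has a non-zero atom at $c_2\neq v$. Its mass is $1/Dg(v)$ if $c_2$ is not periodic, and is the sum of a convergent geometric series with that first term if $c_2$ is periodic. This contradiction shows that $T(b)\neq0$.
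\eprf

\end{document}
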